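\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\V}{L^2\mathcal{V}_0}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\begin{center}
\textbf{\textsf{The isoperimetric problem for helicity: optimality of the Lundquist cylinder\\ and the topology of optimal domains}}
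\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
In [J. Math. Phys. 41:5615 (2000)] Cantarella, DeTurck, Gluck and Teytel asked which domain of a given volume supports the largest ratio of helicity to energy. We solve this problem for periodic domains in $\R^3$, the straight tori of plasma physics, whenever the volume per period is large compared with the cube of the period. Among all bounded measurable period cells the circular cylinder is the unique optimiser, and the optimal fields are the Lundquist fields. To our knowledge this is the first setting in which an optimal domain has been identified.

For arbitrary periods we show that the cylinder is a strict local optimiser, and that it beats every tube with nearly circular cross-sections, however the axis of the tube winds.

For bounded domains in $\R^3$ we do not decide whether a smooth optimiser exists, but we prove that it would have to be a solid torus.}

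\section{Introduction}
Let $B$ be a divergence-free field on a bounded smooth domain $\Omega\subset\R^3$, tangent to $\partial\Omega$. Its helicity
\[
\Hel(B):=\int_\Omega B\cdot\BS(B)\,d^3p,\qquad \BS(B)(p):=\frac1{4\pi}\int_\Omega B(q)\times\frac{p-q}{|p-q|^3}\,d^3q,
\]
measures how much its field lines link. It is conserved in ideal magnetohydrodynamics, and it prevents the magnetic energy from decaying because
\begin{equation}\label{E11}
\lambda(\Omega):=\sup_{B\neq0}\frac{\Hel(B)}{\|B\|^2_{L^2(\Omega)}}
\end{equation}
is finite, see \cite{AK21}. The \emph{isoperimetric problem for helicity} \cite{CDGT} asks for the domains which maximise $\lambda(\Omega)$ at fixed volume. Such domains are called optimal. The problem is the model for Gerner's optimisation of surface helicity, and it is recorded as open in \cite[Section 2.4]{G24} and again in \cite{G25}.

Cantarella, DeTurck, Gluck and Teytel showed that each boundary component of a smooth optimal domain is a torus, so that the ball is not optimal. They conjectured that no smooth optimal domain exists in $\R^3$. Gerner derived further geometric restrictions in \cite{G25}. Optimisers exist among convex domains \cite{EGP} and among domains with a uniform ball condition \cite{G23}, but their shapes are unknown. For the variant of the problem in which only fields of zero flux are admitted there are non-existence results under symmetry assumptions \cite{EP,G22}. The sharp curl--Sobolev inequality of Wang and Zhang \cite{WZ} implies $\lambda(\Omega)\leq(|\Omega|/16\pi^2)^{1/3}$, but its extremal fields have full support, so no bounded domain attains this bound. The basic difficulty is that no symmetrisation is known which respects both the divergence constraint and the helicity.

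In this paper we consider domains which are periodic in one direction. This is the standard flat model of a toroidal plasma, in which Taylor developed his relaxation theory \cite{T86}. We prove a sharp Faber--Krahn inequality for helicity in this setting for all sufficiently large volumes, with no assumption on the symmetry, topology or regularity of the competitors. In particular smooth optimal domains do exist in a flat ambient space. We also determine the topology of smooth optimal domains in the original problem. The conjecture of \cite{CDGT} itself remains open.

\medskip\noindent\textbf{Outline of the paper:} Section \ref{SS21} contains the sharp inequality, Section \ref{SS22} the results for arbitrary periods, and Section \ref{SS23} the result on bounded domains together with some open problems. The proofs are given in Section \ref{S3}. Two computations are deferred to the appendices.

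\section{Main results}
\noindent\textbf{Notation:} For $\ell>0$ let $M_\ell:=\R^2\times(\R/\ell\mathbb{Z})$. We identify sets and fields on $M_\ell$ with their periodic lifts to $\R^3$. Points are written as $(x,z)$, fields as $B=(B_\perp,B_3)$, and $(r,\theta)$ are polar coordinates for $x$. For a bounded measurable $\Omega\subset M_\ell$ we put $\Omega_z:=\{x\mid(x,z)\in\Omega\}$ and
\[
\V(\Omega):=\{B\in L^2(M_\ell,\R^3)\mid B=0\text{ a.e. outside }\Omega,\ \dive B=0\text{ weakly on }M_\ell\}.
\]
If $\Omega$ is smooth, these are the divergence-free fields on $\Omega$ which are tangent to the boundary. We write $\chi_S$ for the indicator function of a set $S$ and $\|\cdot\|_p$ for $L^p$-norms. The first positive zero of the Bessel function $J_m$ is denoted by $j_m$, and $j:=j_0=2.4048\ldots$

\subsection{The sharp inequality for periodic domains}\label{SS21}
\begin{defn}[Periodic helicity, Lundquist pairs]
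The helicity per period of $B\in\V(\Omega)$ is
\[
\Hel(B):=\frac1{4\pi}\int_{\R^2\times[0,\ell]}\int_{\R^3}B(p)\cdot\left(B(q)\times\frac{p-q}{|p-q|^3}\right)d^3q\,d^3p,
\]
and $\lambda(\Omega)$ is defined by \eqref{E11}. The \emph{Lundquist fields} \cite{L50} of the cylinder $Z_a:=\{r<a\}\subset M_\ell$ are
\[
L_a^\pm:=\chi_{Z_a}\big(\pm J_1(jr/a)\,e_\theta+J_0(jr/a)\,e_z\big).
\]
We call $(\Omega,B)$ a \emph{Lundquist pair} if, after a translation, $\Omega$ agrees with some $Z_a$ up to a null set and $B$ is a non-zero multiple of $L_a^+$ or $L_a^-$.
\end{defn}
The integral of $|p-q|^{-2}$ over $q$ in an infinite cylinder is bounded uniformly in $p$. Hence $\Hel$ is a well-defined, continuous quadratic form on $\V(\Omega)$.

\begin{thm}[Isoperimetric inequality for helicity]\label{T1}
There is a constant $\tau_0>0$ with the following property. Let $\Omega\subset M_\ell$ be bounded and measurable with $|\Omega|=\pi a^2\ell$, and assume that $\ell\leq\tau_0a$. Then
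\begin{equation}\label{E21}
|\Hel(B)|\leq\frac aj\,\|B\|_2^2\qquad\text{for all }B\in\V(\Omega).
\end{equation}
Equality holds for some $B\neq0$ if and only if $(\Omega,B)$ is a Lundquist pair.
\end{thm}
In other words, for every volume $V\geq\pi\ell^3/\tau_0^2$ the circular cylinder is the only optimal domain in $M_\ell$, up to translations.

\begin{rem}[The period must be restricted]\label{R1}
A ball of radius $R$ in $\R^3$ has $\lambda=R/4.4934\ldots$, see \cite{CDGT2}. If $\ell\geq9a$, then the ball of volume $\pi a^2\ell$ satisfies $1.88\,a<R<\ell/2$. Its periodic copies do not change the helicity, because the Biot--Savart field of one copy is a gradient on every other copy. This ball therefore violates \eqref{E21}, and so $\tau_0<9$. Our proof uses compactness and does not give a numerical value for $\tau_0$.
\end{rem}

\subsection{Arbitrary periods}\label{SS22}
The competitor in Remark \ref{R1} is far from being a tube. The next result shows that neither small changes of shape nor large displacements of the axis improve the cylinder, whatever its length.

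\begin{thm}[Optimality among tubes and local optimality]\label{T2}
There are a constant $\delta_0>0$ and a function $\delta:(0,\infty)\to(0,\infty)$ with the following property. Let $a,\ell>0$ be arbitrary and let $\Omega\subset M_\ell$ be bounded and measurable with $|\Omega|=\pi a^2\ell$. Assume one of the following:
\begin{enumerate}
\item for a.e. $z$ there is a disc $D_z$ of radius $a$, with any centre, such that $|\Omega_z\triangle D_z|\leq\delta_0a^2$;
\item $|\Omega\triangle Z_a|\leq\delta(\ell/a)\,|Z_a|$.
\end{enumerate}
Then \eqref{E21} holds, with equality for $B\neq0$ if and only if $(\Omega,B)$ is a Lundquist pair.
\end{thm}

\subsection{Bounded domains in Euclidean space}\label{SS23}
We return to the original problem. Domains are connected by definition. The necessary conditions of \cite{CDGT} leave open all topological types which are bounded by tori, such as toroidal shells and exteriors of knots and links. We show that only one type can occur.

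\begin{thm}[Smooth optimal domains are solid tori]\label{T3}
Let $\Omega\subset\R^3$ maximise $\lambda$ among the bounded smooth domains of its volume, and let $B$ realise the supremum in \eqref{E11}. Let $\N$ be the outward unit normal. Then every field line $c$ of $B$ on $\partial\Omega$ satisfies $\ddot c\cdot\N\leq0$, and $\overline\Omega$ is diffeomorphic to $D^2\times S^1$.
\end{thm}
Thus every smooth candidate is bounded by a surface of the kind studied in \cite[Section 2.2]{G24}.

\medskip\noindent\textbf{Open Problems:}
\begin{enumerate}
\item Can a smooth solid torus in $\R^3$ be optimal? By Theorem \ref{T3}, a negative answer is equivalent to the non-existence conjecture of \cite{CDGT}.
\item What is the largest admissible $\tau_0$ in Theorem \ref{T1}?
\item Does \eqref{E21} hold for all periods if one only admits fields with $B_3\geq0$?
\end{enumerate}

\section{Proofs of main results}\label{S3}
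Helicity can be written as an integral over the horizontal cross-sections. We prove a sharp inequality for a single cross-section, valid when $B_3$ is close to the Lundquist profile in a weak norm. For short periods the divergence constraint forces all cross-sections to be close to their average in this norm, and the average can be treated by a level-set argument.

The strategy of first locating near-optimisers and then concluding by a local analysis is familiar from \cite{BE}, and from the rigidity of ground states on product spaces with a small factor \cite{TTV}. Here the local analysis has to allow arbitrary measurable perturbations of the domain.

\subsection{An inequality for cross-sections}
Let $x^\perp:=(-x_2,x_1)$, $\nabla^\perp:=(-\partial_2,\partial_1)$ and $K(x):=x^\perp/(2\pi|x|^2)$. For $\beta\in L^1\cap L^2(\R^2)$ the planar field $K*\beta$ is divergence-free and has curl $\beta$. The Hardy--Littlewood--Sobolev inequality and Plancherel's theorem give
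\begin{equation}\label{E31}
\|K*\beta\|_4\leq C\|\beta\|_{4/3},\qquad\|\nabla(K*\beta)\|_2=\|\beta\|_2.
\end{equation}
The following formula is the winding gauge expression for helicity, cf. \cite{B93,PY}. We prove it in Appendix \ref{SA}.

\begin{lem}\label{L1}
Let $B\in\V(\Omega)$ and $Y(z):=K*B_3(\cdot,z)$. The flux $\int B_3(x,z)\,dx$ is a.e. independent of $z$, and
\begin{gather}
\Hel(B)=2\int_0^\ell\!\int_{\R^2}B_\perp\cdot Y\,dx\,dz,\label{E32}\\
\|Y(z')-Y(z)\|_{L^2(\R^2)}\leq\int_z^{z'}\|B_\perp(\cdot,t)\|_{L^2(\R^2)}\,dt\quad\text{for a.e. }z<z'.\label{E33}
\end{gather}
\end{lem}

By scaling we assume $a=j$ in the proofs of Theorems \ref{T1} and \ref{T2}. Put
\[
D:=\{r<j\}\subset\R^2,\qquad\beta_0:=\chi_D\frac{J_0(r)}{J_1(j)},\qquad h:=K*\beta_0,\qquad v_0:=\chi_Dh.
\]
Then $\int\beta_0=2\pi j$. We have $h=\frac{J_1(r)}{J_1(j)}e_\theta$ in $D$ and $h=\frac jre_\theta$ outside $D$, so $(v_0,\beta_0)$ is a multiple of $L_j^+$. Since $\beta_0\in H^1(\R^2)$ and $v_0=-\nabla^\perp\beta_0$, an integration by parts yields
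\begin{equation}\label{E34}
\int v_0\cdot K*\beta=\int\beta_0\beta\qquad\text{for all }\beta\in L^1\cap L^2(\R^2).
\end{equation}
In particular $\|v_0\|_2=\|\beta_0\|_2$ and $\Hel(L_j^+)=\|L_j^+\|_2^2$. The reflection $x_2\mapsto-x_2$ changes the sign of $\Hel$ and interchanges $L_j^\pm$. Both theorems will therefore follow once we show, under their respective hypotheses, that
\begin{equation}\label{E35}
B\neq0\ \text{ and }\ \Hel(B)\geq\|B\|_2^2\quad\Longrightarrow\quad(\Omega,B)\text{ is a Lundquist pair.}
\end{equation}

\begin{defn}[Sections]
A \emph{section} is a triple $(\omega,v,\beta)$, where $\omega\subset\R^2$ is bounded and measurable and $v\in L^2(\R^2,\R^2)$ and $\beta\in L^2(\R^2,\R)$ vanish outside $\omega$. Its flux is $\int\beta$. We set
\[
Q(v,\beta):=\int\big(|v|^2+\beta^2-2v\cdot K*\beta\big),\qquad\E(\omega,v,\beta):=Q(v,\beta)+|\omega|-|D|.
\]
The section is \emph{good} if either $\E>0$ or it is a translate of $(D,v_0,\beta_0)$, in which case $\E=0$.
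\end{defn}

\begin{lem}\label{L2}
Let $|\Omega|=|D|\ell$ and let $B\in\V(\Omega)$ satisfy $\Hel(B)\geq\|B\|_2^2$. If $(\Omega_z,B_\perp(\cdot,z),B_3(\cdot,z))$ is good for a.e. $z$, then $(\Omega,B)$ is a Lundquist pair.
\end{lem}
\begin{proof}
By \eqref{E32} we have $\int_0^\ell\E\,dz=\|B\|_2^2-\Hel(B)\leq0$. So almost every section is the translate of $(D,v_0,\beta_0)$ by some vector $y(z)$. Since $\dive v_0=0$, the equation $\dive B=0$ reduces to $\partial_zB_3=0$. Hence $y$ is constant.
\end{proof}

\begin{lem}\label{L3}
Let $\beta_n\rightharpoonup\beta$ in $L^2(\R^2)$ and $\int_{\R^2\setminus D}|\beta_n|\to0$. Then $\beta=0$ outside $D$, $\int\beta_n\to\int\beta$, and $K*\beta_n\to K*\beta$ in $L^4(\R^2)$.
\end{lem}
\begin{proof}
The first two claims are clear. By interpolation $(1-\chi_D)\beta_n\to0$ in $L^{4/3}$, so by \eqref{E31} we may assume that $\beta_n$ vanishes outside $D$. Then $K*\beta_n$ converges in $L^4_{\rm loc}$ by \eqref{E31} and Rellich's theorem, and $|K*\beta_n|\leq C/r$ for $r\geq2j$.
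\end{proof}

The next lemma is the linearised form of the inequality $\E\geq0$. It is proved in Appendix \ref{SB}.

\begin{lem}\label{L4}
Let $\sigma\in L^2(\R^2)$ vanish outside $D$ and satisfy $\int\sigma=0$. With $X:=K*\sigma$ and $X_\theta:=X\cdot e_\theta$ we have
\[
N(\sigma):=\int_D|X|^2+j^2\int_0^{2\pi}X_\theta(j,\theta)^2\,d\theta\leq\|\sigma\|_2^2.
\]
Equality holds only if $\sigma=y\cdot\nabla\beta_0$ for some $y\in\R^2$.
\end{lem}

We measure closeness in the norm $\|Y\|_*:=\inf\{\|Y_1\|_2+\|Y_2\|_4\mid Y=Y_1+Y_2\}$. If $w$ vanishes outside a set of area $m$, then H\"older's inequality gives
\begin{equation}\label{E36}
\left|\int w\cdot Y\right|\leq(1+m^{1/4})\|w\|_2\|Y\|_*.
\end{equation}
Note that the following proposition assumes nothing about $\omega$ or $v$.

\begin{prop}\label{P1}
There is $\eta>0$ such that every section of flux $2\pi j$ with $\|K*\beta-h\|_*\leq\eta$ is good.
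\end{prop}
\begin{proof}
\step{1} We first rewrite $\E$. Let $H:=(h,\beta_0)$ and $W:=|H|^2-1$. In $D$ we have $W'(r)=-2J_1(r)^2/(rJ_1(j)^2)$, and outside $D$ we have $W=j^2/r^2-1$. So $W$ is positive for $r<j$ and negative for $r>j$, with $W(j)=0$ and $W'(j)=-2/j$. Consequently
\begin{equation}\label{E37}
|W|\geq c\min\{1,|r-j|\},\qquad\beta_0+\beta_0^2\leq C|W|,
\end{equation}
and for small $s>0$
\begin{equation}\label{E38}
r|W|\geq2(1-Cs)|r-j|\qquad\text{if }|r-j|<s.
\end{equation}
Given a section, put
\[
f:=\chi_\omega-\chi_D,\qquad u=(u_\perp,u_3):=(v,\beta)-\chi_\omega H,\qquad\Dd:=\|u\|_2^2+\int|f||W|.
\]
Then $fW=-|f||W|$, $v-v_0=u_\perp+fh$ and $\beta-\beta_0=u_3+f\beta_0$. By \eqref{E34},
\[
\int v\cdot K*\beta=\int(v\cdot h+\beta\beta_0)-\int\beta_0^2+\int(v-v_0)\cdot K*(\beta-\beta_0).
\]
We complete the square and use $2\int\beta_0^2=\int_D|H|^2$. This gives the exact identity
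\begin{equation}\label{E39}
\E=\Dd-2\int(v-v_0)\cdot K*(\beta-\beta_0).
\end{equation}
Splitting the plane at $|r-j|=\min\{1,\Dd^{1/2}\}$ and using \eqref{E37}, we also find
\begin{equation}\label{E310}
|\omega\triangle D|\leq C(\Dd+\Dd^{1/2}).
\end{equation}

\step{2} Suppose that the proposition fails. Then there are sections $(\omega_n,v_n,\beta_n)$ of flux $2\pi j$ with $\E_n\leq0$ and $\|K*\beta_n-h\|_*\to0$, none of which is a translate of $(D,v_0,\beta_0)$. By \eqref{E39}, \eqref{E36} and \eqref{E310},
\[
\Dd_n\leq C(1+\Dd_n)^{3/4}\|K*\beta_n-h\|_*,
\]
so $\Dd_n\to0$. Equivalently, $|\omega_n\triangle D|\to0$ and $(v_n,\beta_n)\to(v_0,\beta_0)$ in $L^2$.

The $C^1$-functions $y\mapsto\int\beta_n(x+y)\beta_0(x)\,dx$ converge uniformly to the autocorrelation of $\beta_0$, which has compact support and a unique maximum at $y=0$. They thus have maximum points $y_n\to0$. We translate the $n$-th section by $-y_n$. This does not change $\E_n$, it preserves $\Dd_n\to0$, and it achieves
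\begin{equation}\label{E311}
\int(\beta_n-\beta_0)\nabla\beta_0=0.
\end{equation}

Let $\epsilon_n:=\Dd_n^{1/2}$. This is positive because the section differs from $(D,v_0,\beta_0)$. Put $\sigma_n:=(\beta_n-\beta_0)/\epsilon_n$ and $X_n:=K*\sigma_n$. By \eqref{E37}, $f_n\beta_0/\epsilon_n$ is bounded in $L^2$ and tends to zero in $L^1$, hence weakly in $L^2$. Along a subsequence we therefore have
\[
\|u_{n,3}\|_2/\epsilon_n\to p\in[0,1],\qquad\sigma_n\rightharpoonup\sigma\text{ in }L^2,\qquad\|\sigma\|_2\leq p.
\]
Outside $D$ the function $\sigma_n$ is supported in $\omega_n\setminus D$, whose area tends to zero. Lemma \ref{L3} shows that $\sigma$ vanishes outside $D$, that $\int\sigma=0$, and that $X_n\to X:=K*\sigma$ in $L^4$. By \eqref{E31}, $\nabla X_n$ is bounded in $L^2$, so the traces of $X_n$ converge in $L^2(\partial D)$. Lemma \ref{L4} and \eqref{E311} give
\begin{equation}\label{E312}
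\sigma=0\qquad\text{or}\qquad N(\sigma)<p^2.
\end{equation}
Finally, by \eqref{E39} the inequality $\E_n\leq0$ reads
\begin{equation}\label{E313}
\frac12\leq\frac1{\epsilon_n}\int u_{n,\perp}\cdot X_n+\frac1{\epsilon_n}\int f_nh\cdot X_n.
\end{equation}

\step{3} We pass to the limit in \eqref{E313}. The first term is at most $\epsilon_n^{-1}\|u_{n,\perp}\|_2\|X_n\|_{L^2(\omega_n)}$, and $\|X_n\|_{L^2(\omega_n)}\to\|X\|_{L^2(D)}$.

For the second term fix a small $s>0$. By \eqref{E37}, the part of $\{f_n\neq0\}$ on which $|r-j|\geq s$ has area at most $C\epsilon_n^2/s$. By H\"older's inequality it contributes at most $Cs^{-3/4}\epsilon_n^{1/2}\|X_n\|_4$, which tends to zero.

Let $m_n^\pm(\theta)$ be the length of $\{r\in(j-s,j+s)\mid f_n(r,\theta)=\pm1\}$. These two sets lie on opposite sides of $r=j$. So \eqref{E38} implies
\begin{equation}\label{E314}
\int|f_n||W|\geq(1-Cs)\int_0^{2\pi}\big((m_n^+)^2+(m_n^-)^2\big)\,d\theta.
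\end{equation}
The functions $g_n:=r\,h\cdot X_n$ are bounded in $H^1(\{|r-j|<1\})$. For $|r-j|<s$ they satisfy
\[
|g_n(r,\theta)-jX_{n,\theta}(j,\theta)|\leq s^{1/2}\|\partial_rg_n(\cdot,\theta)\|_{L^2(j-1,j+1)}.
\]
Together with \eqref{E314} this yields
\[
\frac1{\epsilon_n}\int_{\{|r-j|<s\}}f_nh\cdot X_n=j\int_0^{2\pi}\frac{m_n^+-m_n^-}{\epsilon_n}\,X_{n,\theta}(j,\theta)\,d\theta+O(s^{1/2}),
\]
uniformly in $n$. We have $(m_n^+-m_n^-)^2\leq(m_n^+)^2+(m_n^-)^2$ and
\[
\epsilon_n^{-2}\Big(\|u_{n,\perp}\|_2^2+\int|f_n||W|\Big)\to1-p^2.
\]
We apply the Cauchy--Schwarz inequality to the two terms of \eqref{E313} together, use \eqref{E314}, and let first $n\to\infty$ and then $s\to0$. The result is
\[
\tfrac12\leq\sqrt{1-p^2}\,\sqrt{N(\sigma)}.
\]
In particular $\sigma\neq0$ and $p<1$. Then \eqref{E312} gives $\frac12<p\sqrt{1-p^2}$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
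Averaging a set over $z$ produces a density, so we need a Faber--Krahn inequality for densities. The proof is a level-set argument in the spirit of Bossel \cite{Bo}. We use the convention $0/0=0$.

\begin{lem}\label{L5}
Let $\mu:\R^2\to[0,1]$ be integrable and let $\psi\in H^1(\R^2)$ have compact support, with $\int|\nabla\psi|^2/\mu<\infty$. Then
\begin{equation}\label{E315}
\int\mu\psi^2\leq\frac{\int\mu}{|D|}\int\frac{|\nabla\psi|^2}{\mu}.
\end{equation}
If $(\mu_n,\psi_n)$ are such pairs with $\int\mu_n=|D|$, $\int\mu_n\psi_n^2\to1$ and $\int|\nabla\psi_n|^2/\mu_n\to1$, then suitable translates of $\mu_n$ converge to $\chi_D$ in $L^1$.
\end{lem}
\begin{proof}
By scaling we may assume $\int\mu=|D|$, and we may replace $\psi$ by $|\psi|$. For $t\geq0$ let $U_t:=\{\psi>t\}$, let $P(t)$ be its perimeter, and define $\rho(t)\in[0,j]$ by $\pi\rho(t)^2=\int_{U_t}\mu$. The isoperimetric inequality gives
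\begin{equation}\label{E316}
\pi\rho(t)^2\leq|U_t|\leq P(t)^2/4\pi.
\end{equation}
For $0<k<1$ let $g(r):=kJ_1(kr)/J_0(kr)$. On $[0,j]$ this function is bounded and increasing, and it satisfies $(rg)'=r(k^2+g^2)$. In particular $g(r)\geq k^2r/2$. Put $G:=g\circ\rho\circ\psi$.

Let $\psi^*$ be the decreasing rearrangement of $\psi$ on $(0,|D|)$ with respect to $\mu\,dx$. Then $\pi\rho(\psi^*(m))^2\leq m$, and so
\[
\int_{U_t}\mu(k^2+G^2)\leq\int_0^{\rho(t)}(k^2+g^2)\,2\pi r\,dr=2\pi\rho(t)g(\rho(t)).
\]
We have $|\nabla\psi|^2/\mu\geq2\psi G|\nabla\psi|-\mu\psi^2G^2$. The coarea and layer cake formulae therefore give
\[
\int\frac{|\nabla\psi|^2}\mu-k^2\int\mu\psi^2\geq\int_0^\infty2t\,g(\rho(t))\big(P(t)-2\pi\rho(t)\big)\,dt.
\]
The last bracket is non-negative by \eqref{E316}. Letting $k\to1$ we obtain
\begin{equation}\label{E317}
\int\frac{|\nabla\psi|^2}\mu-\int\mu\psi^2\geq\int_0^\infty t\rho(t)\big(P(t)-2\pi\rho(t)\big)\,dt\geq0,
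\end{equation}
which proves \eqref{E315}.

For the second claim apply \eqref{E315} to $(\psi_n-t)_+$ and $\mu_n\chi_{\{\psi_n>t\}}$. By the triangle inequality in $L^2(\mu_n\,dx)$,
\[
1-o(1)-t|D|^{1/2}\leq(1+o(1))\,\rho_n(t)/j.
\]
Thus $\rho_n(t_n)\to j$ whenever $t_n\to0$. Choose $s_n\to0$ so slowly that the left side of \eqref{E317} is $o(s_n^2)$. Then there are $t_n\in(s_n,2s_n)$ with $P_n(t_n)\to2\pi j$. By \eqref{E316}, the sets $U_n:=\{\psi_n>t_n\}$ satisfy $|U_n|\to|D|$, and
\[
\|\mu_n-\chi_{U_n}\|_1=|U_n|+|D|-2\pi\rho_n(t_n)^2\to0.
\]
The quantitative isoperimetric inequality \cite{FMP} states that a planar set $U$ of finite area and perimeter $P$ satisfies $|U\triangle D'|^2\leq C|U|^2\big(P/\sqrt{4\pi|U|}-1\big)$ for some disc $D'$ of the same area. Hence $|U_n\triangle D|\to0$ after translations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that no $\tau_0$ exists. Then there are $\ell_n\to0$, sets $\Omega_n\subset M_{\ell_n}$ of volume $|D|\ell_n$, and fields $B_n\in\V(\Omega_n)$ for which \eqref{E35} fails. We normalise them so that
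\[
p_n^2+q_n^2=2,\qquad\text{where }p_n^2:=\ell_n^{-1}\|B_{n,\perp}\|_2^2,\quad q_n^2:=\ell_n^{-1}\|B_{n,3}\|_2^2.
\]

\step{1} Let $\mu_n$, $v_n$ and $\beta_n$ be the averages over $z$ of $\chi_{\Omega_n}$, $B_{n,\perp}$ and $B_{n,3}$. The field $v_n$ is divergence-free and compactly supported, so $v_n=-\nabla^\perp\psi_n$ for a compactly supported $\psi_n\in H^1(\R^2)$. The Cauchy--Schwarz inequality in $z$ gives
\begin{equation}\label{E318}
\int\frac{|\nabla\psi_n|^2}{\mu_n}\leq p_n^2,\qquad\int\frac{\beta_n^2}{\mu_n}\leq q_n^2.
\end{equation}
By \eqref{E33}, the fields $Y_n(z):=K*B_{n,3}(\cdot,z)$ satisfy
\begin{equation}\label{E319}
\|Y_n(z)-K*\beta_n\|_2\leq\ell_np_n\qquad\text{for a.e. }z.
\end{equation}
Since $\int v_n\cdot K*\beta_n=\int\psi_n\beta_n$, formula \eqref{E32} yields $2\leq\Hel(B_n)/\ell_n\leq2\int\psi_n\beta_n+4\ell_n$. With \eqref{E318} and \eqref{E315} we get
\[
1-2\ell_n\leq\int\psi_n\beta_n\leq q_n\Big(\int\mu_n\psi_n^2\Big)^{1/2}\leq q_n\Big(\int\frac{|\nabla\psi_n|^2}{\mu_n}\Big)^{1/2}\leq p_nq_n\leq1.
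\]
So $p_n,q_n\to1$, and all three integrals tend to $1$. By Lemma \ref{L5} we may translate the $\Omega_n$ so that $\mu_n\to\chi_D$ in $L^1$.

\step{2} By \eqref{E318}, $\nabla\psi_n$ and $\beta_n$ are bounded in $L^1\cap L^2(\R^2)$ and tend to zero in $L^1(\R^2\setminus D)$. By the Sobolev inequality $\psi_n$ is bounded in $H^1(\R^2)$. Along a subsequence $\psi_n\rightharpoonup\psi$ in $H^1$ and $\beta_n\rightharpoonup\beta$ in $L^2$, with $\|\nabla\psi\|_2\leq1$ and $\|\beta\|_2\leq1$. Outside $D$ the function $\psi$ is constant and square integrable, so $\psi\in H_0^1(D)$.

We have $\psi_n\to\psi$ in $L^2(D)$. Outside $D$ the $\psi_n$ are bounded in $L^4$, while $\beta_n\to0$ in $L^{4/3}$. Hence $\int\psi\beta=1$. The first Dirichlet eigenvalue of $D$ equals $1$ and is simple, with eigenfunction $\beta_0$. It follows that $\beta=\psi=\pm\beta_0/\|\beta_0\|_2$.

\step{3} By Lemma \ref{L3} the fluxes of $B_n$ converge to $\int\beta\neq0$. After multiplying the $B_n$ by a convergent sequence of constants we may assume that their flux is $2\pi j$. Then $\beta_n\rightharpoonup\beta_0$, and $K*\beta_n\to h$ in $L^4$ by Lemma \ref{L3}. Together with \eqref{E319} this gives
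\[
\operatorname*{ess\,sup}_z\|Y_n(z)-h\|_*\to0.
\]
For large $n$, Proposition \ref{P1} shows that almost every section is good. By Lemma \ref{L2}, $(\Omega_n,B_n)$ is a Lundquist pair, contrary to our assumption.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\begin{proof}[Proof of Theorem \ref{T2}]
\step{1} Let $(\omega_n,v_n,\beta_n)$ be sections with $|\omega_n\triangle D|\to0$, $\|v_n\|_2^2+\|\beta_n\|_2^2=1$ and $\limsup Q(v_n,\beta_n)\leq0$. We claim that along a subsequence
\begin{equation}\label{E320}
\int\beta_n\to2\pi jc\quad\text{and}\quad K*\beta_n\to ch\text{ in }L^4,\qquad\text{for some }c\neq0.
\end{equation}
Pass to weak limits $v$ and $\beta$ in $L^2\cap L^{4/3}$. They vanish outside $D$, and Lemma \ref{L3} gives
\[
2\int v\cdot K*\beta\geq1\geq2\|v\|_2\|\beta\|_2.
\]
So $v$ and $\beta$ are non-zero and $\|K*\beta\|_{L^2(D)}\geq\|\beta\|_2$. Write $\beta=c\beta_0+\sigma$ with $\int\sigma=0$, and let $X:=K*\sigma$. By \eqref{E34},
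\[
0\geq\|\beta\|_2^2-\|K*\beta\|^2_{L^2(D)}=\|\sigma\|_2^2-N(\sigma)+j^2\int_0^{2\pi}X_\theta(j,\theta)^2\,d\theta.
\]
Lemma \ref{L4} shows that $\sigma=y\cdot\nabla\beta_0$ and that $X_\theta=0$ on $\partial D$. But then $X=(y\cdot\nabla)h$, and so $X_\theta=-y\cdot e_r/j$ on $\partial D$. Thus $y=0$ and $\beta=c\beta_0$, and \eqref{E320} follows from Lemma \ref{L3}.

\step{2} We show that for small $\delta_0$ every section with $|\omega\triangle D|\leq\delta_0j^2$ has the following properties:
\begin{itemize}
\item[(a)] if its flux is zero and $(v,\beta)\neq0$, then $Q(v,\beta)>0$;
\item[(b)] if its flux is $2\pi j$, then it is good.
\end{itemize}
Property (a) is immediate from \eqref{E320}. If (b) failed for every $\delta_0$, there would be sections of flux $2\pi j$ which are not good and satisfy $|\omega_n\triangle D|\to0$. They have $Q(v_n,\beta_n)\leq|D|-|\omega_n|\to0$, and the norms $m_n:=\|(v_n,\beta_n)\|_2\geq2\pi j|\omega_n|^{-1/2}$ stay away from zero. Step 1, applied to $(v_n,\beta_n)/m_n$, gives $1/m_n\to c$ and $K*\beta_n\to h$ in $L^4$ along a subsequence. This contradicts Proposition \ref{P1}.

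Now assume (i), and let $B\neq0$ satisfy $\Hel(B)\geq\|B\|_2^2$. Properties (a) and (b) are invariant under translations, so they hold for almost every section. Since $\int_0^\ell Q\,dz\leq0$, the flux of $B$ is non-zero by (a). We normalise it to $2\pi j$. Then (b) and Lemma \ref{L2} prove \eqref{E35}.

\step{3} For (ii) fix $\ell$, and suppose that \eqref{E35} fails for pairs $(\Omega_n,B_n)$ with $|\Omega_n|=|Z_j|$ and $|\Omega_n\triangle Z_j|\to0$. We may assume that $\|B_n\|_2=1$ and $B_n\rightharpoonup B\in\V(Z_j)$. Let $Y_n$ and $Y$ be as in Lemma \ref{L1}.

Divide $[0,\ell]$ into finitely many intervals of length $s$. By \eqref{E33}, on each interval $Y_n(z)$ and $Y(z)$ differ from their averages by at most $s^{1/2}$ in $L^2(\R^2)$. By Lemma \ref{L3}, the averages of $Y_n$ converge to those of $Y$ in $L^4(\R^2)$. Since $s$ can be arbitrarily small,
\begin{equation}\label{E321}
\operatorname*{ess\,sup}_z\|Y_n(z)-Y(z)\|_*\to0.
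\end{equation}
By \eqref{E36} this implies $\int B_{n,\perp}\cdot(Y_n-Y)\to0$. Moreover $Y\in L^2(M_\ell)+L^4(M_\ell)$, so $\|Y\|_{L^2(\Omega_n\setminus Z_j)}\to0$ and $\int B_{n,\perp}\cdot Y\to\int B_\perp\cdot Y$. Hence
\[
\Hel(B)=\lim\Hel(B_n)\geq1\geq\|B\|_2^2.
\]
By case (i), applied to $Z_j$, the field $B$ is a non-zero multiple of $L_j^+$. The fluxes of $B_n$ converge to that of $B$, so we may rescale the $B_n$ to have flux $2\pi j$. Then \eqref{E321} holds with $Y=h$. Proposition \ref{P1} and Lemma \ref{L2} show that $(\Omega_n,B_n)$ is a Lundquist pair for large $n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We use the following facts from \cite{CDGT}, see in particular Theorem D there. A field $B$ which realises $\lambda(\Omega)$ on a bounded smooth domain is smooth on $\overline\Omega$, and it satisfies $\BS(B)=\lambda(\Omega)B+\nabla\varphi$ in $\Omega$ for some $\varphi\in C^1(\overline\Omega)$. If $\Omega$ is optimal, then $|B|$ is a non-zero constant on $\partial\Omega$ and every component of $\partial\Omega$ is a torus.

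The idea is that a boundary field line which bends away from $\Omega$ has a shortcut through the exterior. Sending a small amount of flux along this shortcut improves the domain.

\begin{proof}[Proof of Theorem \ref{T3}]
\step{1} After scaling, $\lambda(\Omega)=1$ and $|B|=1$ on $\partial\Omega$. Extend $B$ by zero. The field $A:=\BS(B)$ is continuous on $\R^3$ and satisfies $\curl A=B$. So $\curl B=B$ in $\Omega$, which gives $\dive\big(|B|^2p-2(p\cdot B)B\big)=|B|^2$ there, $p$ being the position vector. With $V:=|\Omega|$ it follows that
\[
\Hel(B)=\|B\|_2^2=\int_{\partial\Omega}p\cdot\N=3V.
\]
A connected compact set $S$ is contained in bounded smooth domains of volume arbitrarily close to $|S|$. Optimality, scaling and mollification therefore give
\begin{equation}\label{E322}
\Hel(F)\leq(|S|/V)^{1/3}\|F\|_2^2
\end{equation}
for every divergence-free $F\in L^2(\R^3,\R^3)$ which vanishes outside $S$.

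\step{2} Suppose that a boundary field line $c$ has $\ddot c(0)\cdot\N>0$. Let $d$ be the signed distance to $\partial\Omega$, positive outside $\Omega$. Differentiating $d\circ c=0$ twice gives $\nabla^2d(\dot c(0),\dot c(0))<0$. Fix a small $t>0$. Then $d$ is uniformly concave along the segment $I$ from $p_-:=c(-t)$ to $p_+:=c(t)$. So $I$ meets $\overline\Omega$ only in its endpoints, and it is transversal to $\partial\Omega$ there. Let $e$ be its unit direction and $L$ its length. Since $c$ has unit speed and is not straight,
\begin{equation}\label{E323}
L<2t.
\end{equation}
Near $c(0)$ the exterior of $\Omega$ is diffeomorphic to a half-ball. There $A$ is curl-free and continuous up to the boundary. Hence
\begin{equation}\label{E324}
\int_IA=\int_{c[-t,t]}A=2t+\varphi(p_+)-\varphi(p_-).
\end{equation}

Consider the solid cylinder of small radius $\epsilon$ around the line through $I$. It cuts out patches $S_\epsilon^\pm\subset\partial\Omega$ around $p_\pm$. Let $T_\epsilon$ be the closed part of the cylinder between these patches, and let $S_\epsilon:=S_\epsilon^+\cup S_\epsilon^-$. Then $T_\epsilon\cap\Omega=\emptyset$, $|T_\epsilon|=\pi\epsilon^2L+o(\epsilon^2)$ and $\int_{S_\epsilon^\pm}e\cdot\N=\mp\pi\epsilon^2$. The two fluxes cancel, so there is $q_\epsilon\in H^1(\Omega)$ with
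\begin{equation}\label{E325}
\int_\Omega\nabla q_\epsilon\cdot\nabla\zeta=\int_{S_\epsilon}\zeta\,e\cdot\N\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
The trace embedding $H^1(\Omega)\to L^4(\partial\Omega)$ and Poincar\'e's inequality give $\|\nabla q_\epsilon\|_2\leq C\epsilon^{3/2}$. By \eqref{E325}, the field
\[
F_\epsilon:=\chi_{T_\epsilon}e+\chi_\Omega\nabla q_\epsilon
\]
is divergence-free on $\R^3$. It is $L^2$-orthogonal to $B$, so
\[
\|B+F_\epsilon\|_2^2=3V+\pi\epsilon^2L+o(\epsilon^2).
\]
The Hardy--Littlewood--Sobolev inequality gives $|\Hel(F_\epsilon)|\leq C\|F_\epsilon\|_{3/2}^2=O(\epsilon^{8/3})$. By \eqref{E325} with $\zeta=\varphi$, and by \eqref{E324},
\[
\int A\cdot F_\epsilon=\pi\epsilon^2\Big(\int_IA+\varphi(p_-)-\varphi(p_+)\Big)+o(\epsilon^2)=2t\pi\epsilon^2+o(\epsilon^2).
\]
We now apply \eqref{E322} to $B+F_\epsilon$ and $S=\overline\Omega\cup T_\epsilon$. Since $\BS$ is symmetric, we obtain
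\[
3V+4t\pi\epsilon^2\leq3V+2L\pi\epsilon^2+o(\epsilon^2).
\]
This contradicts \eqref{E323}. Hence $\ddot c\cdot\N\leq0$ along all boundary field lines.

\step{3} We conclude with the standard Morse-theoretic argument for partially convex domains, cf. \cite{Wu}. Choose a unit vector $b$ such that $\zeta(p):=b\cdot p$ restricts to a Morse function on $\partial\Omega$. The function $\zeta$ has no critical points in $\overline\Omega$. By Morse theory for manifolds with boundary \cite{Br}, $\overline\Omega$ has a handle decomposition with one $k$-handle for each critical point of $\zeta|_{\partial\Omega}$ of index $k$ at which $b=-\N$, and no other handles.

At such a point the Hessian of $\zeta|_{\partial\Omega}$ in the direction of the unit vector $B$ equals $b\cdot\ddot c=-\N\cdot\ddot c\geq0$. So $k\leq1$, and $\overline\Omega$ is a connected orientable handlebody. Its boundary is thus connected. Since the boundary is a torus, the handlebody has genus one.
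\end{proof}

\appendix
\section{The winding gauge}\label{SA}
\begin{proof}[Proof of Lemma \ref{L1}]
By mollification we may assume that $B$ is smooth and compactly supported in $M_\ell$. The equation $\partial_zB_3=-\dive B_\perp$ shows that the flux is constant and that $\partial_zY=-K*\dive B_\perp$. The map $v\mapsto K*\dive v$ is a Fourier multiplier of norm one, which proves \eqref{E33}.

Let $\Delta^{-1}$ denote convolution in $x$ with $\frac1{2\pi}\log|x|$, so that $Y=\nabla^\perp\Delta^{-1}B_3$. Define
\[
A:=(Y,A_3),\qquad A_3(x,z):=-\int K(x-y)\cdot B_\perp(y,z)\,dy=-\Delta^{-1}\curl B_\perp.
\]
The vertical component of $\curl A$ is $B_3$. Its horizontal component is
\[
-\nabla^\perp A_3+(\partial_zY)^\perp=\nabla^\perp\Delta^{-1}\curl B_\perp+\nabla\Delta^{-1}\dive B_\perp=B_\perp.
\]
The Biot--Savart field of the periodic lift of $B$ also has curl $B$, and both potentials tend to zero as $|x|\to\infty$. Their difference is therefore curl-free, with zero circulation along the vertical circles. So it is a gradient on $M_\ell$, and $\Hel(B)=\int A\cdot B$. Since $K$ is odd, $\int A_3B_3=\int B_\perp\cdot Y$, and \eqref{E32} follows.
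\end{proof}

\section{The linearised inequality}\label{SB}
The spectra of the Cauchy transform and of the logarithmic potential on a disc are classical \cite{AH,AKL}. We have to account in addition for the boundary term in $N$.

\begin{proof}[Proof of Lemma \ref{L4}]
Let $\varphi:=\Delta^{-1}\sigma$, so that $X=\nabla^\perp\varphi$ and $X_\theta=\partial_r\varphi$. Different angular frequencies are orthogonal for $N$ and for $\|\cdot\|_2^2$. We may therefore assume that $\sigma$ has a single frequency $m\geq0$.

If $m=0$, then $X=X_\theta(r)e_\theta$, and $X=0$ for $r\geq j$ because $\int\sigma=0$. The Cartesian components of $X$ lie in $H_0^1(D)$ and have frequency one. Hence
\[
N(\sigma)=\|X\|_2^2\leq(j/j_1)^2\|\nabla X\|_2^2=(j/j_1)^2\|\sigma\|_2^2.
\]

If $m\geq1$, then $\varphi(r,\theta)=(j/r)^m\varphi(j,\theta)$ for $r\geq j$. So the Dirichlet energy of $\varphi$ outside $D$ equals $m\int\varphi(j,\theta)^2d\theta$, and
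\[
N(\sigma)=-\int_D\sigma\varphi+m(m-1)\int_0^{2\pi}\varphi(j,\theta)^2\,d\theta.
\]
On functions of frequency $m$ the operator $\sigma\mapsto-\varphi|_D$ is compact, self-adjoint and positive. An eigenfunction with eigenvalue $k^{-2}$ has radial part $J_m(kr)$. The matching condition $\partial_r\varphi+\frac mj\varphi=0$ at $r=j$ becomes $J_{m-1}(kj)=0$. Thus
\[
-\int_D\sigma\varphi\leq(j/j_{m-1})^2\|\sigma\|_2^2.
\]
For $m=1$ this is the claimed inequality. Equality holds exactly on the span of $\chi_DJ_1(r)\cos\theta$ and $\chi_DJ_1(r)\sin\theta$, which is the span of $\partial_1\beta_0$ and $\partial_2\beta_0$.

For $m\geq2$ we use $\varphi(j,\theta)=-\frac1{2m}\int_0^j(r/j)^m\sigma(r,\theta)\,r\,dr$. The Cauchy--Schwarz inequality gives
\[
\int_0^{2\pi}\varphi(j,\theta)^2\,d\theta\leq\frac{j^2}{8m^2(m+1)}\|\sigma\|_2^2.
\]
Since $j^2<6$, $j_{m-1}^2\geq j_1^2>14$ and $\frac{m-1}{m(m+1)}\leq\frac16$, we conclude that $N(\sigma)\leq\big(\frac37+\frac18\big)\|\sigma\|_2^2$.
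\end{proof}

\end{document}
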